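# The continuum limit of polymer quantum mechanics for measurable potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that polymer quantum mechanics has Schrödinger quantum mechanics as its continuum limit in any dimension, with no continuity assumption on the potential and no smoothing of it. The repulsive part may be any Borel function with values in $[0,\infty]$. The attractive part must satisfy a stability bound, which is necessary for attractive potentials up to the borderline coupling. In almost every superselection sector we construct the physical Hilbert space and identify its Hamiltonian and time evolution. Under a condition at infinity, the resolvents converge in norm and the completely renormalized eigen covectors exist at every scale. Confining potentials, rough periodic potentials, atoms and molecules are covered.

## I. Introduction

Polymer quantum mechanics represents the Weyl algebra on $\mathcal H_{\rm poly}=\ell^2(\mathbb R^d)$, with counting measure [1]. There is no momentum operator, so the kinetic energy is replaced by a second difference of step $a$. The potential needs no regulator, since it acts through its values at points.

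Corichi, Vukašinac and Zapata [2] proposed to remove the step by halving it repeatedly, renormalizing the inner product and comparing scales by decimation. Their construction requires two limits: that of the energy levels, and that of the eigen covectors decimated to a fixed scale. They checked these for the harmonic oscillator, using a numerical estimate from [1] that covers a finite range of scales. The free particle and a cosmological model followed in [3]. For which potentials does this programme succeed?

The best answers so far come from the theory of discrete Schrödinger operators. Digernes, Varadarajan and Varadhan [4] treated continuous confining potentials on finite grids. Nakamura and Tadano [5] proved norm resolvent convergence when $V$ is continuous, bounded below and slowly varying, and $(V+M)^{-1}$ is uniformly continuous; see also [6]. Kameoka and Nakamura [7] reached a class of one-body singular potentials, including the Coulomb potential, but they replace $V$ by a mollification. Lizama [8] studied the inverse-square potential on a lattice with the singular point removed.

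Point values of a rough potential can be misleading on any given lattice. The polymer representation, however, contains all translates of the lattice as superselection sectors. We show that almost every sector gives the right answer:

1. For every stable Borel potential, the physical Hilbert space, Hamiltonian and evolution are those of the Schrödinger theory (Theorem 1). Every potential that is bounded below is stable, even if it is nowhere locally integrable.
2. If the potential is also tame at infinity, the resolvents converge in norm (Theorem 2).
3. The decimated eigen covectors of isolated levels of finite multiplicity then converge in $\ell^2$ at every scale (Theorem 3).

Theorem 4 gives an explicit class for which all three hold. It contains the potentials of [5] and [7], the critical class $L^{d/2}$ for $d\ge3$, and many-body Coulomb systems. To our knowledge, these results are new for point values of general measurable potentials.

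The starting point is Jessen's theorem on dyadic Riemann sums [9], in its martingale form [10]. Detherage, Srivastava and Stier [11] earlier sampled trial functions on a randomly shifted lattice, to compare ground state energies at a fixed step. We also use standard techniques: convergence of forms in the manner of Mosco [12], localization by partitions of unity, Agmon's exponential weights, and Caccioppoli estimates.

Section II develops the kinematics and Sec. III the dynamics. Section IV treats physical systems and gives counterexamples showing why each hypothesis is there. Section V discusses the results.

## II. Sectors, scales and continuum limit: Kinematics

We set $\hbar=2m=1$ and $a_n=2^{-n}$, and write $B_\rho(x)=x+[-\rho,\rho]^d$ and $B_\rho=B_\rho(0)$. Functions are Borel and defined at every point.

**Definition 1 (Scale and sector).** For $\theta\in\mathbb R^d$, the $n$-th scale is $\Lambda_n=\theta+a_n\mathbb Z^d$. The sector of $\theta$ is $\Lambda=\bigcup_n\Lambda_n$.

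The subspace $\ell^2(\Lambda)\subset\mathcal H_{\rm poly}$ is preserved by the effective Hamiltonians of all scales. The construction of [2] is the case $d=1$, $\theta=0$. "Almost every sector" refers to Lebesgue measure in $\theta$. Put

$$S_nf=S_nf(\theta)=a_n^d\sum_{x\in\Lambda_n}f(x).$$

The renormalized inner product is $(\phi,\psi)_n=S_n(\bar\phi\psi)$, and $\mathcal H_n$ is the corresponding Hilbert space. Let $J_nf$ be the step function equal to $f(x)$ on $x+[0,a_n)^d$, for $x\in\Lambda_n$. We use $J_n$ to regard $\mathcal H_n$ as a subspace of $L^2(\mathbb R^d)$.

Let $\nabla_n$ be the forward difference gradient, with components $\nabla_{n,j}$. The kinetic form is $T_n(\phi,\psi)=S_n(\nabla_n\bar\phi\cdot\nabla_n\psi)$. Its operator is $-\Delta_n$, and $T_n[\phi]=T_n(\phi,\phi)$. If a tilde denotes the mean over the two ends of an edge, then $\nabla_n(\phi\psi)=\tilde\phi\nabla_n\psi+\tilde\psi\nabla_n\phi$. Hence, for real $\chi$,

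$$T_n(v,\chi u)-T_n(\chi v,u)=S_n\big(\nabla_n\chi\cdot(\tilde u\,\nabla_n\bar v-\tilde{\bar v}\,\nabla_nu)\big).\tag{1}$$

Multilinear interpolation transfers the Sobolev inequalities to $\Lambda_n$, with constants independent of $n$.

For integrable $f\ge0$, the sequence $(S_nf)_{n\ge k}$ is a reverse martingale on the torus $\mathbb R^d/a_k\mathbb Z^d$, with mean $\int f$. Its tail is trivial, because a function invariant under all dyadic translations has no nonconstant Fourier mode. Martingale convergence and Doob's inequality [9,10] give

$$S_nf(\theta)\to\int f\quad\text{for almost every }\theta,\tag{2}$$

$$\big|\{\theta\in I:\sup_{n\ge k}S_nf(\theta)>t\}\big|\le \frac{|I|}{t}\int f\quad\text{for each cube $I$ of side }a_k.\tag{3}$$

**Lemma 1.** *If $u\in L^2$, then $J_nu\to u$ in $L^2$ in almost every sector. If $u\in H^1$, then also $J_n\nabla_nu\to\nabla u$ in $L^2$ in almost every sector.*

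*Proof.* Let $g$ run over a countable subset of $C_c$ that is dense in $L^2$. Since $J_ng\to g$, Eq. (2) applied to $|u-g|^2$ gives $\limsup\|J_nu-u\|\le2\|u-g\|$ for all such $g$, almost surely. This proves the first claim.

Put $M_{k,j}h(x)=a_k^{-1}\int_0^{a_k}h(x+te_j)\,dt$. For $h\ge0$ and $k\le n$, the number $S_nM_{k,j}h$ equals $a_n^{d-1}$ times the sum of the integrals of $h$ along the lattice lines in direction $j$. In particular it does not depend on $k$. Absolute continuity on lines gives

$$|\nabla_{n,j}u|^2\le M_{n,j}|\partial_ju|^2\quad\text{almost everywhere}.\tag{4}$$

So in almost every sector,

$$S_n|\nabla_{n,j}u|^2\le S_nM_{0,j}|\partial_ju|^2\to\|\partial_ju\|^2.$$

Now $J_n\nabla_{n,j}u$ is a difference quotient of $J_nu$, so it tends to $\partial_ju$ in distributions. With the norm bound, this gives strong convergence. ∎

At scale $n$, a *radius* will mean a power of two in $[a_n,1]$. Let $A_\rho f(x)$ be the mean of $f$ over $(x+a_n\mathbb Z^d)\cap B_\rho(x)$.

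**Lemma 2.** *Let $f_n=f\ge0$ have uniformly bounded integrals over unit cubes, or let $f_n=|\nabla_nu|^2$ with $u\in H^1$. In almost every sector, for each $m$ there is $C$ such that*

$$A_\rho f_n(x)\le C(1+|x|)^{d+1}\rho^{-1/2}$$

*for all $x\in\Lambda_m$, all $n\ge m$ and all radii $\rho$.*

*Proof.* Let $\rho=a_k$ and let $I$ be a dyadic cube of side $\rho$. For almost every $x\in I$ and all $n\ge k$, we have $A_\rho f_n(x)\le\rho^{-d}S_nF_I(x)$. Here $F_I=f1_{3I}$ in the first case. In the second, by (4), we take $F_I=\sum_jM_{k,j}(1_{5I}|\partial_ju|^2)$.

Apply (3) and sum over the cubes $I$ in a unit cube. The subset of that unit cube where $\sup_{n\ge k}A_{a_k}f_n>t$ has measure at most $C/t$, uniformly in $k$ and in the unit cube. Summing over $k$, the same bound holds for

$$f^*=\sup_k\Big(a_k^{1/2}\sup_{n\ge k}A_{a_k}f_n\Big).$$

The measures of the sets $\{\theta\in[0,1)^d:f^*(\theta+z)>(1+|z|)^{d+1}\}$ are therefore summable over $z\in a_m\mathbb Z^d$. The Borel–Cantelli lemma finishes the proof. ∎

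Decimation restricts a covector from $\Lambda_n$ to $\Lambda_m$. A compatible collection of covectors is thus a function $\Psi$ on $\Lambda$. (We suppress a complex conjugation.)

In [2] the physical space is built from the collections whose norms converge. That condition has to be strengthened. Take $d=1$, $\theta=0$ and $\Psi=1_{[0,1)}$. Let $\Phi$ vanish outside $[0,1)$, with $\Phi(0)=1$ and $\Phi(k/2^l)=(-1)^l$ for odd $k$. Both have norm one at every scale, yet $(\Psi,\Phi)_n=(-1)^n/3+O(a_n)$ has no limit. Finite kinetic energy removes this difficulty.

**Lemma 3.** *If $\limsup_n(\|\Psi\|_n^2+T_n[\Psi])<\infty$, then $J\Psi:=\lim_nJ_n\Psi$ exists in $L^2$.*

*Proof.* Each point of $\Lambda_{n+1}$ is joined to the corner of its $n$-th scale cell by at most $d$ edges inside that cell. Hence

$$\|J_{n+1}\Psi-J_n\Psi\|^2\le d\,2^da_{n+1}^2T_{n+1}[\Psi],$$

and the increments are summable. ∎

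## III. Sectors, scales and continuum limit: Dynamics

### A. Physical Hilbert space and Hamiltonian

A *potential* is a Borel function $V=V_+-V_-:\mathbb R^d\to(-\infty,+\infty]$. We use the convention $0\cdot\infty=0$. The effective Hamiltonian at scale $n$ is the form

$$q_n[\phi]=T_n[\phi]+S_n(V|\phi|^2)\quad\text{on}\quad Q_n=\{\phi\in\mathcal H_n:S_n(V_+|\phi|^2)<\infty\}.$$

**Definition 2 (Stability).** $V$ is stable in a sector if there are $\beta\in(0,1)$ and $b\ge0$ such that, for all large $n$ and all $\phi\in\mathcal H_n$,

$$S_n(V_-|\phi|^2)\le\beta\,T_n[\phi]+b\|\phi\|_n^2.\tag{5}$$

$V$ is *stable* if this holds in almost every sector.

**Proposition 1.** *Either $V$ is stable, or in almost every sector and for every $\lambda>1$ the ground state energies of $-\Delta_n-\lambda V_-$ are unbounded below as $n\to\infty$.*

*Proof.* It suffices to test (5) on finitely supported rational sequences, with rational $\beta$ and $b$. So the stable sectors form a Borel set. This set is invariant under dyadic translations, hence null or conull. Failure of (5) for $\beta=1/\lambda$ and every $b$ is the second alternative. ∎

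Assume (5), take $n$ large, and put $\kappa=b+1$. The form $\mathfrak q_n=q_n+\kappa(\cdot,\cdot)_n$ is closed, and

$$\mathfrak q_n[\phi]\ge(1-\beta)T_n[\phi]+S_n(V_+|\phi|^2)+\|\phi\|_n^2.\tag{6}$$

Let $H_n$ be the operator of $q_n$ in the closure of $Q_n$. Functions of $H_n$, in particular $R_n=(H_n+\kappa)^{-1}$, are extended by zero to all of $L^2$.

The Schrödinger form is

$$q[u]=\int\big(|\nabla u|^2+V|u|^2\big)\quad\text{on}\quad Q=\Big\{u\in H^1:\int V_+|u|^2<\infty\Big\}.$$

Suppose that $J_nV\to V$ locally in measure, with the metric $|\arctan s-\arctan t|$ on values. Fatou's lemma then carries (5) to $C_c^\infty$, and from there to $H^1$. So $\mathfrak q=q+\kappa(\cdot,\cdot)$ is closed and obeys the analogue of (6). It makes $Q$ a separable Hilbert space.

Let $H$ be the operator of $q$ in $\mathcal H_V$, the closure of $Q$ in $L^2$. Let $R=(H+\kappa)^{-1}$, again extended by zero. If $V_+$ is locally integrable outside a closed null set, then $\mathcal H_V=L^2(\mathbb R^d)$.

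**Definition 3 (Regular sector).** A sector is regular if:

- (a) $V$ is stable in it;
- (b) $J_nV\to V$ locally in measure;
- (c) there is a set $\mathcal C$ of functions, dense in $Q$, such that every $v\in\mathcal C$ satisfies $J_nv\to v$, $J_n\nabla_nv\to\nabla v$ and $J_n(V_\pm^{1/2}v)\to V_\pm^{1/2}v$ in $L^2$.

Call $V$ a *Riemann potential* if it is bounded below, locally bounded and continuous almost everywhere.

**Lemma 4.** *If $V$ is stable, almost every sector is regular. For a Riemann potential, every sector is regular.*

*Proof.* For (b), apply Lemma 1 to $1_{B_L}\arctan V$, for $L\in\mathbb N$. For (c), take a countable dense set $\mathcal C\subset Q$, with representatives vanishing where $V=\infty$. Apply Lemma 1 to each $v$ and each $V_\pm^{1/2}v$. For a Riemann potential, take $\mathcal C=C_c^\infty$ and use dominated convergence. ∎

**Lemma 5.** *In a regular sector, suppose that $\mathfrak q_n[\phi_n]$ is bounded and $\phi_n\rightharpoonup u$ in $L^2$, along some subsequence. Then $u\in Q$, $\phi_n\to u$ in $L^2_{\rm loc}$, and*

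$$\mathfrak q_n(v,\phi_n)\to\mathfrak q(v,u)\ \text{ for all }v\in\mathcal C,\qquad\liminf\mathfrak q_n[\phi_n]\ge\mathfrak q[u].$$

*Proof.* Translating $\phi_n$ by $he_j$ changes it by at most $(|h|+a_n)T_n[\phi_n]^{1/2}$ in $L^2$. The Kolmogorov–Riesz theorem gives convergence in $L^2_{\rm loc}$. The bounded sequence $J_n\nabla_n\phi_n$ converges to $\nabla u$ in distributions, hence weakly. By (b) and Fatou's lemma, $\int V_+|u|^2<\infty$, so $u\in Q$.

The functions $J_n(V_\pm^{1/2}\phi_n)$ are bounded in $L^2$. On $\{V<\infty\}$ they converge to $V_\pm^{1/2}u$ locally in measure, hence weakly. Pair these weak limits with the strong limits in (c), noting that $V_\pm^{1/2}v=0$ where $V=\infty$. This gives the first formula.

For the second, pass to the limit in $\mathfrak q_n[\phi_n]\ge2\operatorname{Re}\mathfrak q_n(v,\phi_n)-\mathfrak q_n[v]$, and let $v\to u$ in $Q$. ∎

**Definition 4 (Physical Hilbert space).** Let $\mathcal F$ be the vector space of compatible collections with $\limsup_n\mathfrak q_n[\Psi]<\infty$. By (6) and Lemma 3, it carries the form $\lim_n(\Psi,\Phi)_n$. The space $\mathcal H_{\rm phys}$ is the completion of its quotient by the null vectors. The renormalized Hamiltonian is

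$$h^{\rm ren}[u]=\inf\Big\{\liminf_k\,\liminf_nq_n[\Psi^k]:\ \Psi^k\in\mathcal F,\ \Psi^k\to u\text{ in }\mathcal H_{\rm phys}\Big\}.$$

The infimum is needed because null vectors can carry energy. For $d=2$ and $V=0$, a Kronecker delta is null and has energy $4$ at every fine scale.

**Theorem 1.** *In every regular sector, and thus in almost every sector of any stable potential:*

*(i) $J$ induces a unitary map of $\mathcal H_{\rm phys}$ onto $\mathcal H_V$. It identifies $h^{\rm ren}$ with $q$, taken to be $+\infty$ outside $Q$.*

*(ii) $R_n\to R$ strongly, and $\|1_{B_L}(R_n-R)\|\to0$ for every $L$.*

*(iii) For $u\in\mathcal H_V$, $e^{-itH_n}u\to e^{-itH}u$, uniformly for bounded $t$.*

*Proof.* (i) The map $J$ is isometric by Lemma 3, and its range lies in $Q$ by Lemma 5. By (c), each $v\in\mathcal C$ restricts to an element of $\mathcal F$ with $Jv=v$ and $q_n[v]\to q[v]$. Hence the range is dense in $\mathcal H_V$, and $h^{\rm ren}\le q$. Lemma 5 gives $\liminf_nq_n[\Psi]\ge q[J\Psi]$. Since $q$ is closed, it is lower semicontinuous, so $h^{\rm ren}\ge q$.

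(ii) Let $f_n\rightharpoonup f$. Then $\mathfrak q_n[R_nf_n]\le\|f_n\|^2$, and $\mathfrak q_n(v,R_nf_n)=(J_nv,f_n)$ for $v\in\mathcal C$. By Lemma 5, every weak limit point $u$ of $R_nf_n$ satisfies $\mathfrak q(v,u)=(v,f)$. Therefore

$$R_nf_n\to Rf\quad\text{weakly and in }L^2_{\rm loc}.\tag{7}$$

Using (7) twice gives $\|R_nf\|^2=(f,R_nR_nf)\to\|Rf\|^2$, so the convergence $R_n\to R$ is strong.

If the norm statement failed, there would be a subsequence of unit vectors $f_n\rightharpoonup f$ with $\|1_{B_L}(R_n-R)f_n\|\ge\epsilon$. This contradicts (7) and the compactness of $1_{B_L}R$.

(iii) Put $F_t(r)=re^{-it(1/r-\kappa)}$, with $F_t(0)=0$. For bounded $t$ these functions form a relatively compact subset of $C[0,1]$. Polynomial approximation gives $F_t(R_n)f\to F_t(R)f$, uniformly in $t$. Now

$$e^{-itH_n}Rf=F_t(R_n)f+e^{-itH_n}(R-R_n)f,$$

and the range of $R$ is dense in $\mathcal H_V$. ∎

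### B. Energy levels

Strong convergence does not exclude spurious levels located ever farther away. The next condition does, and it imposes no local regularity.

**Definition 5 (Tameness).** $V$ is tame if for all $L,\epsilon>0$ there is a finite set $Z\subset\mathbb Z^d$ such that each $y\in\mathbb Z^d$ satisfies one of the following on $B_L$:

- $V(\cdot+y)\ge1/\epsilon$, in which case we call $y$ *high*;
- $V(\cdot+z)-\epsilon\le V(\cdot+y)\le V(\cdot+z)+\epsilon$ for some $z=z(y)\in Z$.

**Theorem 2.** *If $V$ is tame, then $\|R_n-R\|\to0$ in every regular sector.*

*Proof.* Choose a real $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{z\in\mathbb Z^d}\chi(\cdot-z)^2=1$. Fix $L\in\mathbb N$ and $\epsilon<1$, and put $\chi_y=\chi((\cdot-y)/L)$ for $y\in L\mathbb Z^d$.

If $y$ is high, set $R^y=0$. Otherwise let $\mathfrak q^y$ and $R^y$ be the form and resolvent of $V^y=V(\cdot-y+z(y))$. This potential is within $\epsilon$ of $V$ on $B_L(y)$. Define $\hat R=\sum_y\chi_yR^y\chi_y$.

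Given $f,g\in L^2$, put $u=Rf$ and $v_y=R^y\chi_yg$. Then

$$(g,(R-\hat R)f)=\sum_{y\text{ high}}(\chi_yg,\chi_yu)+\sum_{y\text{ not high}}\big[\mathfrak q^y(v_y,\chi_yu)-\mathfrak q(\chi_yv_y,u)\big].$$

For the first sum, $\sum_{\rm high}\|\chi_yu\|^2\le\epsilon\int V_+|u|^2\le\epsilon\|f\|^2$. By the continuum version of (1), each term of the second sum is bounded by

$$C(L^{-1}+\epsilon)\,\|v_y\|_{H^1}\|u\|_{H^1(B_L(y))}.$$

Moreover $\|v_y\|_{H^1}\le C\|\chi_yg\|$ and $\|u\|_{H^1}\le C\|f\|$, and the cubes have bounded overlap. Hence

$$\|R-\hat R\|\le C(L^{-1}+\epsilon^{1/2}).$$

Integer translations preserve $\Lambda_n$. So, by (1) and (6), the same bound holds for $R_n-\hat R_n$, where $\hat R_n=\sum_y(J_n\chi_y)R_n^y(J_n\chi_y)$. The constant does not depend on $n$, $L$ or $\epsilon$.

The isometries $f\mapsto(\chi_yf)_y$ and $f\mapsto((J_n\chi_y)f)_y$ differ by $O(a_n)$ in norm. Each nonzero $R_n^y-R^y$ is a translate of $R_n-R$. Therefore

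$$\|\hat R_n-\hat R\|\le Ca_n+\max_{z\in Z}\|1_{B_L(z)}(R_n-R)\|,$$

which tends to zero by Theorem 1(ii). Finally let $L\to\infty$ and $\epsilon\to0$. ∎

Norm convergence implies convergence of the spectra, with no spurious limit points. Let $E$ be an isolated eigenvalue of $H$ of finite multiplicity, with projection $P$. Let $P_n$ be the spectral projection of $H_n$ for a small fixed interval around $E$. Then $\|P_n-P\|\to0$, the ranks eventually agree, and the eigenvalues in the interval tend to $E$. This is the first limit required in [2].

### C. Completely renormalized eigen covectors

The second limit concerns values at the points of a fixed coarse lattice. For $d\ge2$, convergence in energy does not control such values.

For each of the countably many eigenvalues $E$ above, fix a real basis of the eigenspace. Choose representatives that vanish where $V=\infty$, and extend this choice linearly. For a Riemann potential, choose the $C^1$ representatives given by elliptic regularity.

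**Theorem 3.** *Let $V$ be stable. Outside a null set of sectors, which is empty for Riemann potentials, the following holds. If $\|R_n-R\|\to0$, then for every such $E$, every $\psi\in\operatorname{Ran}P$ and every $m$,*

$$\lim_{n\to\infty}\sum_{x\in\Lambda_m}|(P_n\psi)(x)-\psi(x)|^2=0.$$

For a simple level, $P_n\psi$ is the effective eigen covector, with norm tending to $\|\psi\|$. The theorem then says that the completely renormalized eigen covector at scale $m$ is the restriction of $\psi$ to $\Lambda_m$.

The proof needs a local estimate. In it, and in Step 2 below, we may assume $d\ge3$. Indeed, for $d<3$ we extend all functions as constants in extra variables. This preserves the eigenvalue equation and the means $A_\rho$, and (5) persists by summing over slices.

The Green function of $\mathbb Z^d$ is positive and equals $c_d|x|^{2-d}+O(|x|^{-d})$ at infinity [13, Theorem 4.3.1]. Rescale it to $a_n\mathbb Z^d$. For a radius $r\ge8a_n$, multiply it by a smooth cutoff that is $1$ on $B_{r/4}$ and $0$ outside $B_{r/2}$. This gives $g\ge0$ with

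$$g\le C(a_n+|x|)^{2-d},\qquad|\nabla_ng|\le C(a_n+|x|)^{1-d},\qquad-\Delta_ng=a_n^{-d}\delta_0+O(r^{-d})1_{B_r}.\tag{8}$$

**Lemma 6.** *Assume (5) and put $U=1+V_-$. Let $\varphi$ be a real eigenvector of $H_n$ with eigenvalue $E_n$, where $|E_n|\le E_*$. Suppose that at a point $x_0\in\Lambda_n$ we have $A_\rho U\le K\rho^{-1/2}$ for all radii. Then at $x_0$, for all radii $\rho\le1/4$,*

$$A_\rho\varphi^2+\rho^{2-\delta}A_\rho(U\varphi^2)\le CK^NA_1\varphi^2.$$

*The positive constants $C,N,\delta$ depend only on $d,\beta,b,E_*$.*

*Proof.* Take $x_0=0$, and note that $K\ge1$. Let $1\le\lambda<1/\beta$ and $w=|\varphi|^\lambda$. Convexity of $t\mapsto|t|^\lambda$ gives

$$-\Delta_nw\le\lambda(E_*+V_-)w.\tag{9}$$

At zeros of $\varphi$, which include the points where $V=\infty$, this is immediate.

Let $\chi$ be $1$ on $B_\rho$, vanish for $|x|_\infty\ge2\rho$, and have slope at most $1/\rho$. On an edge $xy$,

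$$|\nabla_n(\chi w)|^2=\nabla_nw\,\nabla_n(\chi^2w)+w(x)w(y)|\nabla_n\chi|^2.$$

Test (9) against $\chi^2w$, and use (5) with $\lambda\beta<1$. For $\rho\le1/2$ this gives

$$T_n[\chi w]+S_n(U\chi^2w^2)\le C\rho^{d-2}A_{2\rho}w^2.\tag{10}$$

Now fix $1<\lambda<\min\{1/\beta,\,d/(d-2)\}$. The Sobolev inequality, together with (10) for exponent one and radius $2\rho$, gives $A_{2\rho}|\varphi|^{2\lambda}\le C(A_{4\rho}\varphi^2)^\lambda$. Then (10) for exponent $\lambda$ gives

$$A_\rho(U|\varphi|^{2\lambda})\le C\rho^{-2}(A_{4\rho}\varphi^2)^\lambda.$$

By Hölder's inequality, with $\delta=\frac32(1-1/\lambda)$,

$$A_\rho(U\varphi^2)\le(A_\rho U)^{1-1/\lambda}\big(A_\rho(U|\varphi|^{2\lambda})\big)^{1/\lambda}\le CK\rho^{\delta-2}A_{4\rho}\varphi^2.\tag{11}$$

Let $F$ be the maximum of $A_\rho\varphi^2$ over all radii. Suppose $8a_n\le r\le1/8$ and $\rho\le r$. The convexity argument for (9) also gives $-\Delta_n\varphi^2\le CU\varphi^2$. Test this against $g(\cdot-y)$ and average over $y\in B_\rho$. The average of $g(x-y)$ is at most $C(\rho+|x|)^{2-d}1_{B_{2r}}(x)$. Splitting into dyadic shells and using (11),

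$$A_\rho\varphi^2\le CA_{2r}\varphi^2+C\sum_{\rho\le s\le2r}s^2A_s(U\varphi^2)\le Cr^{-d}A_1\varphi^2+C_1Kr^\delta F.$$

Let $r$ be the largest power of two with $r\le1/8$ and $C_1Kr^\delta\le1/2$. For $\rho\ge r/8$ we have directly $A_\rho\varphi^2\le Cr^{-d}A_1\varphi^2$, and this covers all radii if $r<8a_n$. In either case

$$F\le Cr^{-d}A_1\varphi^2\le CK^{d/\delta}A_1\varphi^2.$$

Inserting this in (11) completes the proof. ∎

*Proof of Theorem 3.* Take a regular sector in which Lemma 1 holds for each chosen basis function $\psi$. Require also that Lemma 2 hold for $1+V_-$, $(1+|V|)\psi^2$ and $|\nabla_n\psi|^2$. The first of these has uniformly bounded integrals over unit cubes, by the continuum form of (5).

These requirements exclude only a null set. For a Riemann potential, $V_-$ is bounded and $\psi$ is $C^1$, so the bounds used below hold in every sector.

Let $\varphi_n\in\operatorname{Ran}P_n$ be real normalized eigenvectors, with eigenvalues $E_n$. Suppose that $\varphi_n\to\psi\in\operatorname{Ran}P$ in $L^2$ along a subsequence.

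*Step 1: uniform decay.* Put $\omega=e^{\alpha\min(|x|,t)}$ with $0<\alpha\le1$, and $\phi=\omega\varphi_n$. On each edge, $|\nabla_n\omega|\le C\alpha\min\omega$. Also $\tilde\omega\nabla_n\varphi_n=\nabla_n\phi-\tilde\varphi_n\nabla_n\omega$. The eigenvalue equation and (1) therefore give

$$|q_n(v,\phi)-E_n(v,\phi)_n|\le C\alpha\,\mathfrak q_n[v]^{1/2}\mathfrak q_n[\phi]^{1/2}\qquad(v\in Q_n).$$

Take $v=\operatorname{sgn}(H_n-E_n)(1-P_n)\phi$. The rest of the spectrum of $H_n$ stays at a fixed distance from $E_n$, so

$$\mathfrak q_n[(1-P_n)\phi]^{1/2}\le C\alpha\,\mathfrak q_n[\phi]^{1/2}.$$

On the other hand,

$$\mathfrak q_n[P_n\phi]^{1/2}\le C\|P_n\phi\|\le C_L+C\|P_n(1-1_{B_L})\|\,\|\phi\|.$$

Since $P_n\to P$ in norm and $P$ has finite rank, the last operator norm is small for large $L$ and $n$. Fix $L$ large and $\alpha$ small, and absorb both error terms. Letting $t\to\infty$, we find that $\|e^{\alpha|x|}\varphi_n\|_n$ is bounded uniformly in large $n$.

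Lemma 6 with $\rho=a_n$, together with Lemma 2, now gives

$$|\varphi_n(x)|^2\le C_m(1+|x|)^{N(d+1)}e^{-2\alpha|x|}\qquad(x\in\Lambda_m).\tag{12}$$

*Step 2: convergence at a point.* Fix $x_0\in\Lambda$, taken as the origin, and put $e=\varphi_n-\psi$ on $\Lambda_n$. By Lemmas 2 and 6, for radii $\rho\le1/4$ and uniformly in large $n$,

$$A_\rho\big(|\nabla_n\psi|^2+(1+|V|)\psi^2\big)\le C\rho^{-1/2},\qquad A_\rho\varphi_n^2\le C,\qquad A_\rho(U\varphi_n^2)\le C\rho^{\delta-2}.\tag{13}$$

Test the eigenvalue equation against $ge$, with $g$ from (8) and $r\le1/8$. This is allowed because $ge$ has finite support and vanishes where $V=\infty$. On each edge,

$$\nabla_n\varphi_n\nabla_n(ge)=\tfrac12\nabla_ng\,\nabla_n(e^2)+\tilde g\,(\nabla_ne)^2+\tilde g\,\nabla_n\psi\,\nabla_ne+\tilde e\,\nabla_ng\,\nabla_n\psi.$$

The two middle terms sum to at least $-\tilde g(\nabla_n\psi)^2/4$. Similarly, $V_+\varphi_ne\ge-V_+\psi^2/4$. Hence

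$$S_n\big(e^2(-\Delta_ng)\big)\le C\,S_n\Big(\tilde g|\nabla_n\psi|^2+|\tilde e||\nabla_ng||\nabla_n\psi|+g(1+|V|)\psi^2+gU\varphi_n^2\Big).$$

Split the right side into dyadic shells. By (8), (13) and the Cauchy–Schwarz inequality, the shell of radius $\rho$ contributes at most $C(\rho^{3/2}+\rho^{1/2}+\rho^\delta)$. Thus

$$e(x_0)^2\le CA_re^2+C(r^{1/2}+r^\delta).$$

For fixed $r$, the first term tends to zero, because $\varphi_n$ and $J_n\psi$ both converge to $\psi$ in $L^2_{\rm loc}$. Letting $n\to\infty$ and then $r\to0$ gives $\varphi_n(x_0)\to\psi(x_0)$.

*Step 3: conclusion.* By (12) and dominated convergence, $\varphi_n\to\psi$ in $\ell^2(\Lambda_m)$.

Now choose real orthonormal eigenbases $(\varphi_n^i)$ of $\operatorname{Ran}P_n$. Since $P_n\to P$ in norm, every subsequence has a further subsequence along which they converge in $L^2$ to an orthonormal basis of $\operatorname{Ran}P$. Apply the above to each $\varphi_n^i$, and use $P_n\psi=\sum_i(\varphi_n^i,\psi)\varphi_n^i$. ∎

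## IV. Oscillators, molecules and counterexamples

### A. An explicit class of systems

The following potentials are tame.

- Any potential tending to $+\infty$ at infinity, and any $\mathbb Z^d$-periodic potential. This is immediate from the definition.
- Any finite sum of terms $W\circ\pi$, where $\pi$ is an integer matrix and $W$ is real and tends to zero at infinity. A translate of one term is either uniformly small on $B_L$ or one of finitely many functions.
- The potentials of [5]. Slow variation makes the translates that are not high uniformly bounded on $B_L$. They are then equicontinuous, and the Arzelà–Ascoli theorem applies.

In particular, Theorems 1–3 hold for the harmonic oscillator in every sector, including the one used in [2].

Call $p<\infty$ *admissible in dimension $k$* if $p\ge\max\{1,k/2\}$, with $p>1$ when $k=2$.

**Theorem 4.** *Let $V=V_0+\sum_{j=1}^lW_j\circ\pi_j$, where:*

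- *$V_0$ is any potential that is bounded below;*
- *$\pi_j$ is an integer matrix mapping $\mathbb Z^d$ onto $\mathbb Z^{k_j}$;*
- *$W_j$ is real and lies in $L^{p_j}(\mathbb R^{k_j})$, or is $\mathbb Z^{k_j}$-periodic and locally in $L^{p_j}$, with $p_j$ admissible in dimension $k_j$.*

*Then $V$ is stable. If $V_0$ is tame, then in almost every sector $\|R_n-R\|\to0$ and the conclusion of Theorem 3 holds.*

*Proof.* Let $W\ge0$ be defined on $\mathbb R^k$, and let $p$ be admissible. On a $k$-dimensional lattice, the Hölder and Sobolev inequalities on unit cubes give

$$S_n(W|\phi|^2)\le Cw_n\big(T_n[\phi]+\|\phi\|_n^2\big),\qquad w_n^p=\sup_{z\in\mathbb Z^k}S_n\big(1_{z+[0,1)^k}W^p\big).\tag{14}$$

The same bound holds on $\Lambda_n$ for $W\circ\pi$, with $w_n$ computed on $\pi\Lambda_n$. To see this, take an integer right inverse $\sigma$ of $\pi$ and split $\Lambda_n$ into slices $x+a_n\sigma\mathbb Z^k$. Each slice is mapped bijectively onto $\pi\Lambda_n$, and a step within a slice is a fixed finite path in $\Lambda_n$. Summing (14) over the slices gives the claim.

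By (2), $\limsup w_n\le\|W\|_p$ in almost every sector. In the periodic case the norm is taken over one period.

For $M\in\mathbb N$, let $W_j'$ be $W_j$ cut off to the set $\{|W_j|\le M,\ |x|\le M\}$, omitting the second condition in the periodic case. Put $V'=V_0+\sum_jW'_j\circ\pi_j$. In almost every sector, for every $M$ and all large $n$,

$$S_n\Big(\sum_j|(W_j-W_j')\circ\pi_j|\,|\phi|^2\Big)\le\epsilon_M\big(T_n[\phi]+\|\phi\|_n^2\big),$$

where $\epsilon_M\to0$. The same bound holds in the continuum. Since $V'$ is bounded below, $V$ is stable.

If $V_0$ is tame, so is $V'$. Indeed, the added terms are bounded, and their integer translates are totally bounded in the supremum norm on each $B_L$. Theorem 2 therefore gives norm resolvent convergence for $V'$.

The forms of $V$ and $V'$ have the same domain, and they differ by at most $C\epsilon_M\mathfrak q_n$ on the lattice and $C\epsilon_M\mathfrak q$ in the continuum. For large $M$, their resolvents at $-\kappa$ thus differ by at most $C\epsilon_M$. Hence $\limsup_n\|R_n-R\|\le C\epsilon_M$, and we let $M\to\infty$. ∎

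The hypothesis of [7, Theorem 3] is that $\hat V\in L^1+L^s$, where $s=2$ for $d\le3$ and $1<s<d/(d-2)$ for $d\ge4$. By the Hausdorff–Young inequality, such a $V$ is a continuous function vanishing at infinity plus a function in an admissible $L^p$. So Theorem 4 covers it, without mollification.

### B. Atoms and molecules

For electrons $x_i\in\mathbb R^3$ and fixed nuclei $X_k$, take

$$V=-\sum_{i,k}\frac{Z_k}{|x_i-X_k|}+\sum_{i<j}\frac1{|x_i-x_j|},$$

with each term set to zero where its denominator vanishes. Each term is a compactly supported $L^{3/2}$ function of three variables plus a bounded function tending to zero at infinity. Thus Theorem 4 applies.

Identical particles should share one lattice $\theta_0+a_n\mathbb Z^3$. These sectors form a null set, so we treat them directly. Let $\delta_n$ be the least distance from a nucleus to this lattice.

**Proposition 2.** *If $4^n\delta_n\to\infty$, the sector is regular and $\|R_n-R\|\to0$. The convergence holds separately for each permutation symmetry type.*

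*Proof.* Apply (14) with $p=3/2$ to $W=(Z/|x-X|-M)_+$. At most one lattice point is closer than $a_n/2$ to $X$. For any other lattice point $x$, every $y$ in its cell satisfies $|y-X|\le5|x-X|$. Hence

$$w_n^{3/2}\le\Big(\frac{Za_n^2}{\delta_n}\Big)^{3/2}+\int_{\mathbb R^3}\Big(\frac{5Z}{|y|}-M\Big)_+^{3/2}dy.$$

This is small for large $M$ and $n$, which gives (a).

The potential is continuous outside a finite union of affine subspaces of codimension three, which gives (b). Smooth functions with compact support away from these subspaces are dense in $H^1=Q$, which gives (c). Theorem 2 now applies, and $R_n$ commutes with permutations. ∎

The condition holds for almost every $\theta_0$, by the Borel–Cantelli lemma. The exponent is sharp. For hydrogen, a state on the nearest site has energy $6a_n^{-2}-Z/\delta_n$. This is unbounded below if $0<4^n\delta_n\le c<Z/6$ infinitely often.

### C. Counterexamples

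**Exceptional sectors occur.** Let $d=1$. Let $O$ be an open, $1$-periodic set that contains the dyadic rationals and has measure less than $1/2$ per period. The potential $V=1_O$ is stable and tame, and $\inf\sigma(H)<1/2$.

However, $V\equiv1$ on the sector of every $\theta$ in $\bigcap_z(O-z)$, where $z$ runs over the dyadic rationals. In these sectors $\inf\sigma(H_n)=1$ for all $n$. They form a dense $G_\delta$ set containing $\theta=0$.

**The exponent $d/2$ cannot be lowered.** Let $d\ge3$ and $V=-c|x|^{-2}$, with any $c>0$ and $V(0)=0$. This potential lies in $L^p+L^\infty$ for every $p<d/2$. For $c\le(d-2)^2/4$ the Schrödinger form is nonnegative.

For almost every $\theta$, the orbit $2^n\theta$ is dense modulo $\mathbb Z^d$. So $\delta_n=\operatorname{dist}(0,\Lambda_n)$ satisfies $\liminf\delta_n/a_n=0$. A state on the nearest site has energy $2d\,a_n^{-2}-c\,\delta_n^{-2}$, which is unbounded below. The positive coupling threshold of [8] thus belongs to an exceptional sector.

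**Some condition at infinity is needed.** Let $V(x)=\sin\big(2\pi(2^k+1/k)x\big)$ on $I_k=[k^3,k^3+2k]$ for $k\ge1$, and let $V=0$ elsewhere. This potential is bounded and continuous. It has a primitive bounded by $1/(3\pi)$, so integration by parts gives $H\ge-(3\pi)^{-2}$.

On $\Lambda_n\cap I_n$, however, $V(x)=\sin(2\pi2^n\theta+2\pi x/n)$. This equals $-1+O(1/n)$ on an interval of length $\sqrt n$. Hence $\inf\sigma(H_n)\to-1$ in every sector.

**The scales cannot be arbitrary.** Rudin [14] constructed a measurable $1$-periodic function $f$, with $0\le f\le1$ and $\int_0^1f<1/8$, such that

$$\limsup_{N\to\infty}\frac1N\sum_{k=1}^Nf(\theta+k/N)\ge\frac12\quad\text{for almost every }\theta.$$

Take $V=f/4$, so that $\inf\sigma(H)<1/32$. On $\theta+\mathbb Z/N$, let $\bar V_N$ be the mean of $V$. Then $V-\bar V_N$ has a discrete primitive bounded by $1/4$. Summation by parts shows that the lattice Hamiltonian is at least $\bar V_N-1/16$.

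The ground state energies therefore have upper limit at least $1/16$, for almost every $\theta$. So even strong resolvent convergence fails if the steps $2^{-n}$ are replaced by $1/N$.

## V. Discussion and Conclusions

In almost every sector, the renormalization scheme of [2] reproduces the Schrödinger theory for every stable measurable potential. The physical Hilbert space arises from the compatible collections of finite energy, and the limit of their inner products exists automatically. For tame potentials, both limits on which the scheme rests are now proved, including for degenerate levels and for eigenvalues in spectral gaps.

Two features of the polymer construction are essential here. The continuum of sectors allows exceptional lattices to be discarded. The nesting of the scales makes the lattice sums a martingale. The counterexamples show that neither feature can simply be dropped.

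We obtain no rate of convergence. For Hölder continuous potentials, the rates of [5,6], which hold for arbitrary steps, remain the stronger statements. Proposition 1 leaves the borderline coupling undecided, and our stability condition does not exploit cancellations between $V_+$ and $V_-$. Theorem 3 is not asserted for the particular sectors of Proposition 2. Hamiltonians that are unbounded below, and the constrained systems of loop quantum cosmology, are also outside the present results.
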